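\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\src}{\mathit{src}}
\newcommand{\trg}{\mathit{trg}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\frz}[1]{{\downarrow_{#1}}}

\title{The Complexity of Flat Freeze LTL\\ with Parameterized Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollig, Quaas and Sangnier proved that model checking flat freeze LTL on one-counter automata is $\NEXP$-complete. We study automata that may also add and subtract parameters. For formulas without upper-bound tests, which include the original logic with equality tests, we give a nondeterministic algorithm with running time $(|\A|\cdot 2^{|\varphi|})^{O((k+1)^3)}$, where $k$ is the number of parameters used in updates. The problem thus remains $\NEXP$-complete, and it is $\NP$-complete when $\varphi$ and $k$ are fixed. The first ingredient is that reachability in one-counter automata with disequality tests has witnesses of polynomial size. This problem is therefore $\NP$-complete, which answers a question of Lechner et al.\ and of Almagor et al. The second is a bound on the solutions of divisibility systems that is exponential only in the number of variables occurring in divisors. With upper-bound tests, model checking a fixed formula is $\PSPACE$-complete for $k=0$ and, by a reduction from a theorem of Tan and Wang, undecidable for $k=1$.
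\end{abstract}

\section{Introduction}

A one-counter automaton is a finite automaton equipped with one non-negative integer variable. Its updates may be written in binary, and they may involve \emph{parameters}, that is, unknown numbers that stay fixed during a run~\cite{HKOW09,GHOW10}. Freeze LTL describes the counter values along a run by means of a quantifier that stores the current value in a register. Model checking this logic on one-counter automata is undecidable~\cite{DLS10}. Demri and Sangnier~\cite{DS10} therefore studied the \emph{flat} fragment, in which each quantifier is needed at most once along a run.

Lechner et al.~\cite{LMOPW18} showed that the flat fragment is decidable. Bollig, Quaas and Sangnier~\cite{BQS19} then proved that it is $\NEXP$-complete, for unary as well as binary updates, and even if registers can be compared with the counter by order. Their theorem leaves two questions open.

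The first concerns the cost in the size of the automaton. The algorithm of~\cite{BQS19} moves binary updates into the formula, so it takes exponential time even when the formula is fixed. A better algorithm has to solve reachability with binary updates and \emph{disequality tests}. The complexity of that problem was left open in~\cite{LMOPW18} and by Almagor et al.~\cite{ACPSW20}. It is $\NP$-hard. The best upper bounds, due to Chistikov et al.~\cite{CLSW24}, are $\mathsf{coNP}^{\NP}$ for disequality tests alone and $\mathsf{P}^{\NP^{\NP}}$ if equality tests are present too.

The second question concerns parameterized updates. Here reachability is equivalent to existential Presburger arithmetic with divisibility~\cite{HKOW09}, and Barros, Cadilhac and P\'erez~\cite{BCP26} recently proved it $\NEXP$-complete. The usual product construction thus gives only a doubly exponential bound, even for plain LTL. (The singly exponential bound for LTL in~\cite{GHOW10} dates from a time when reachability was believed to be in $\NP$.)

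We answer both questions. Let $k$ be the number of parameters that occur in updates. In the absence of upper-bound tests, model checking takes nondeterministic time
\[
\bigl(|\A|\cdot 2^{|\varphi|}\bigr)^{O((k+1)^3)}
\]
(Theorem~\ref{thm:main}). This covers the whole logic of~\cite{DS10,LMOPW18}. The $\NEXP$ bound therefore extends to any number of parameterized updates, and it drops to $\NP$ when $\varphi$ and $k$ are fixed. Upper-bound tests have to be excluded. With them, a fixed formula leads to a $\PSPACE$-complete problem for $k=0$ and to an undecidable one for $k=1$. The source of the undecidability is the recent theorem of Tan and Wang on parametric timed automata~\cite{TW26}; we only add a simulation that needs a single parameter.

The upper bound rests on two results. Theorem~\ref{thm:scheme} says that runs with disequality tests can be described by linear path schemes of polynomial size, whatever the numbers in the automaton are. The schemes of~\cite{LMOPW18} may be exponentially large. Our proof borrows the idea of moving positive cycles to the front from~\cite{LMOPW18}, the use of cycles with least guard from~\cite{ACPSW20,CLSW24}, and the lifting of integer runs from~\cite{HKOW09,CLSW24}. The new step shows that a suitably optimal run is almost monotone.

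Theorem~\ref{thm:small} bounds the solutions of a divisibility system in terms of the number of variables in its \emph{divisors}. We follow Lipshitz's plan of a normal form and a local-to-global argument~\cite{Lip78}, which was made quantitative in~\cite{LOW15,DHMP24}. For general systems those bounds are exponential in the number of \emph{all} variables, and in our application that number is already exponential. The new step reaches the normal form in $O((k+1)^3)$ rounds. For $k=1$, membership in $\NP$ also follows from~\cite{MS25}.

\paragraph{Outline.}
Section~\ref{sec:prel} introduces the automata and the logic. Section~\ref{sec:reach} treats reachability with disequality tests, and Section~\ref{sec:div} adds parameterized updates. Section~\ref{sec:mc} derives the main theorem. Upper-bound tests are the subject of Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prel}

\subsection{One-Counter Automata with Parameterized Updates}

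\begin{definition}
A \emph{parametric one-counter automaton} (POCA) is a tuple $\A=(Q,\mathcal X,q_{\mathsf{in}},\Delta,\mu)$. Here $Q$ and $\mathcal X$ are finite sets of states and parameters, $q_{\mathsf{in}}\in Q$, the map $\mu$ labels states with finite sets of propositions, and $\Delta$ is a finite set of transitions $(q,\mathit{op},q')$. An operation $\mathit{op}$ is an \emph{update} $+\tau$ or $-\tau$, or a \emph{test} ${\bowtie}\,\tau$, where $\tau\in\N\cup\mathcal X$ and ${\bowtie}\in\{<,\le,=,\ne,\ge,>\}$.
\end{definition}

Constants are written in binary, and $|\A|$ is the length of the description of $\A$. We write $k(\A)$ for the number of parameters that occur in updates. Tests with $<$ or $\le$ are \emph{upper-bound tests}, and $\A$ is \emph{upward} if it has none.

A configuration is a pair $(q,c)\in Q\times\N$. Given an instantiation $\gamma:\mathcal X\to\N$, an update changes the counter by the indicated amount and is blocked if the result is negative. A test leaves the counter unchanged and is blocked if the comparison fails. A state $q_f$ is \emph{reachable} if, for some $\gamma$, a run leads from $(q_{\mathsf{in}},0)$ to a configuration with state $q_f$.

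\subsection{Flat Freeze LTL and its Upward Fragment}

We take formulas in negation normal form:
\[
\varphi ::= p \mid \neg p \mid {\bowtie}\,r \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \mathsf X\varphi \mid \varphi\,\mathsf U\,\varphi \mid \varphi\,\mathsf R\,\varphi \mid \frz r\varphi .
\]
Here $p$ is a proposition, $r$ is a register, and $\bowtie$ is one of the six relations above. The formula $\frz r\varphi$ evaluates $\varphi$ after storing the current counter value in $r$, and ${\bowtie}\,r$ compares the counter with $r$. The temporal operators, including the derived $\F$ and $\G$, have their usual meaning. A \emph{sentence} has no free register. It is \emph{flat} if no freeze quantifier occurs in the left argument of $\mathsf U$ or in the right argument of $\mathsf R$. These are the negation normal forms of the flat sentences of~\cite{BQS19}.

A formula is \emph{upward} if it has no test ${<}\,r$ or ${\le}\,r$. For instance, $\F\frz r\G\F({=}\,r)$ is upward and $\F\frz r\G({\le}\,r)$ is not. The logic of~\cite{DS10,LMOPW18} uses only $=$ and $\ne$, so all its formulas are upward.

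We write $\A\models_\exists\varphi$ if, for some instantiation, some infinite run from $(q_{\mathsf{in}},0)$ satisfies $\varphi$. The \emph{model-checking problem} is to decide this for a POCA $\A$ and a flat sentence $\varphi$. Table~\ref{tab} shows the resulting classification. For a fixed sentence, the upper bounds hold for every sentence and the lower bounds for a suitable one.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{upward flat sentences} & \multicolumn{2}{c}{all flat sentences}\\
& $\varphi$ fixed & $\varphi$ in the input & $\varphi$ fixed & $\varphi$ in the input\\
\midrule
$k=0$ & $\NP$ & $\NEXP$ \cite{BQS19} & $\PSPACE$ & $\NEXP$ \cite{BQS19}\\
$k\ge1$ fixed & $\NP$ & $\NEXP$ & undecidable & undecidable\\
$k$ arbitrary & $\NEXP$ & $\NEXP$ & undecidable & undecidable\\
\bottomrule
\end{tabular}
\caption{Model checking automata with zero tests and $k$ parameters in updates. Each class stands for a completeness result. Entries without a reference are established here, using known lower bounds.}\label{tab}
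\end{table}

\section{Reachability with Disequality Tests is NP-complete}\label{sec:reach}

We first work with fixed parameter values and without equality tests. A \emph{guarded graph} has a set $Q$ of $n$ states and a finite set $\Delta$ of transitions. A transition $t$ has a weight $w(t)\in\Z$, a guard $g(t)\ge\max\{0,-w(t)\}$, and a set $F(t)$ of at most one forbidden value. It is enabled at the counter value $c$ if $c\ge g(t)$ and $c\notin F(t)$, and it adds $w(t)$ to the counter.

For a path $\pi$, let $w(\pi)$ be its weight and $g(\pi)$ the least starting value for which all guards are met. Let $F(\pi)$ be the set of starting values for which a forbidden value is hit. If $\pi$ is a simple path or a simple cycle, then $|F(\pi)|\le n$.

A \emph{scheme} is an expression $\pi_0\beta_1^*\pi_1\cdots\beta_\ell^*\pi_\ell$ made of paths $\pi_i$ and cycles $\beta_i$, its \emph{loops}. Its size is the total length of these paths and cycles. A path or run \emph{follows} the scheme if its sequence of transitions matches the expression.

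\begin{theorem}\label{thm:scheme}
If a configuration $\trg$ of a guarded graph is reachable from $\src$, then some run from $\src$ to $\trg$ follows a scheme whose size is bounded by a fixed polynomial in $|Q|+|\Delta|$.
\end{theorem}

Until this theorem is proved, ``polynomial'' refers to $|Q|+|\Delta|$ only. A run is \emph{compact} if it follows a scheme of polynomial size.

\subsection{Almost Descending Runs}

\begin{lemma}\label{lem:regroup}
Let $\pi$ be a concatenation of paths of length $L\ge1$, called blocks. Some concatenation of blocks of $\pi$ has the same ends and the same weight as $\pi$ and follows a scheme of size polynomial in $|Q|+|\Delta|+L$.
\end{lemma}

\begin{proof}
Regard the blocks as edges of a multigraph on $Q$, and $\pi$ as a walk in it. As long as possible, cut out a simple cycle whose removal preserves the set of visited vertices. In the remaining walk, no vertex repeats between one first visit and the next, or after the last one. This walk thus has at most $n^2$ edges.

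Counting transitions assigns to each removed cycle a vector in $\{0,\dots,nL\}^\Delta$. By~\cite{ES06}, a non-negative integer combination of vectors in $\{0,\dots,M\}^d$ is also such a combination of at most $2d\log_2(4dM)$ of these vectors. Hence the sum of the removed vectors is obtained by iterating polynomially many of the removed cycles. We attach these as loops to the remaining walk.
\end{proof}

A \emph{height function} has the form $h(q,c)=c-\theta(q)$ with $\theta:Q\to\Z$.

\begin{lemma}\label{lem:desc}
Let $\sigma$ be a run that repeats no configuration. Suppose that there are a height function, $R\ge0$ and $L\ge1$ such that
\begin{enumerate}
\item[(i)] no configuration of $\sigma$ is more than $R$ higher than an earlier one, and
\item[(ii)] each closed interval of length $2R$ contains the heights of at most $L$ configurations of $\sigma$.
\end{enumerate}
Then the ends of $\sigma$ are connected by a run that follows a scheme of size polynomial in $|Q|+|\Delta|+L$.
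\end{lemma}

\begin{proof}
For each transition $t$ with source $p$, call the heights of $(p,g(t))$ and of $(p,f)$, for $f\in F(t)$, \emph{barriers}. By (ii), at most $2|\Delta|L$ configurations are within distance $R$ of a barrier. By (i), the run never passes from more than $R$ below a barrier to more than $R$ above it. Apart from polynomially many single steps, $\sigma$ therefore consists of polynomially many factors that stay on one side of each barrier, at distance more than $R$.

Consider such a factor, and let $J$ be the range of its heights, extended by $R$ at both ends. This interval contains no barrier. Every transition of the factor is thus enabled at all heights in $J$.

Any $L$ consecutive steps decrease the height. Otherwise, by (i), their $L+1$ configurations would be within distance $R$ of the first one, contrary to (ii). Cut the factor into blocks of $L$ steps and a shorter remainder, and apply Lemma~\ref{lem:regroup} to the blocks. In the new path, the heights at block boundaries decrease, and the first and the last of them are unchanged. Inside a block, the height is at most $R$ above its initial value and at most $R$ below its final value. All heights lie in $J$, so the new path is a run.
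\end{proof}

We obtain height functions in the standard way. Suppose that all simple cycles formed by some set of transitions have weight at most $s\ge0$. Subtract $s$ from each weight, and let $\theta(q)$ be the largest weight of a path ending in $q$. Then each of these transitions raises the height by at most $s$.

For each state $q$ that lies on a positive simple cycle, fix such a cycle $\kappa_q$, starting in $q$, with least guard. Put $W_q=w(\kappa_q)$. A configuration $(q,c)$ is \emph{high} if $\kappa_q$ exists and $c\ge g(\kappa_q)$, and \emph{low} otherwise.

\begin{lemma}\label{lem:cycle}
If the transitions used by a run form a positive simple cycle, then some rotation $\alpha$ of this cycle starts in the state of a configuration $(p,c)$ at which the run takes a step, and $c\ge g(\alpha)$. In particular, $(p,c)$ is high.
\end{lemma}

\begin{proof}
Let the cycle be $t_1\cdots t_r$, and let the run take $t_i$ at the value $c_i$. Extend both sequences periodically and put $u_i=c_i-w(t_1\cdots t_{i-1})$. As $u_{i+r}<u_i$, some $i\le r$ maximizes $u_i$. For all $j\ge i$ we then have $c_i+w(t_i\cdots t_{j-1})\ge c_j\ge g(t_j)$.
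\end{proof}

So if a run takes all its steps at low configurations, its transitions form no positive cycle. If it also repeats no configuration, Lemma~\ref{lem:desc} applies with $R=0$ and $L=n$.

\subsection{From Optimal Runs to Almost Descending Runs}

A configuration is \emph{free} if some positive simple cycle can be iterated forever from it. We will use the following observation. If $(p,c)$ is not free and $\alpha$ is a positive simple cycle at $p$ with $c\ge g(\alpha)$, then $c$ is congruent modulo $w(\alpha)$ to one of the at most $n$ elements of $F(\alpha)$.

\begin{lemma}\label{lem:key}
If $\trg$ is reachable from $\src$, then a compact run leads from $\src$ to $\trg$ or to a free configuration.
\end{lemma}

\begin{proof}
Add each $\kappa_q$ to the graph as a single step, called a \emph{pump}, with the weight, guard and forbidden values of $\kappa_q$. The original transitions are \emph{ordinary}. The \emph{cost} of a run is its number of ordinary steps.

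Consider the runs from $\src$ to $\trg$ or to a free configuration, and let $N$ be their least cost. Among those of cost $N$, choose $\rho$ so as to minimize the sum, over all pump steps, of the cost of the preceding prefix. Since pumps have positive weight, $\rho$ repeats no configuration. Moreover,
\begin{equation}\label{eq:nofree}
\text{no free configuration is reachable from $\src$ at a cost below $N$.}
\end{equation}

\emph{Lifting.} Put $\Lambda=n^2(n+n^2)$ and $K=n\Lambda$. Call $(p,c)$ \emph{critical} if, for some $q$ and some $0\le j\le K$, the value $c+jW_q$ is forbidden for an ordinary transition or pump leaving $p$. There are polynomially many critical configurations. A \emph{phase} is a maximal factor of $\rho$ without critical configurations.

Suppose that a phase contains a high configuration $z$ with state $q$. Let $(p,c)$ be $z$ or a later configuration of this phase, and let $j\le K$. We may insert $j$ pumps at $z$ and then continue along $\rho$, with all values raised by $jW_q$. This \emph{lifted} run reaches $(p,c+jW_q)$ at the cost at which $\rho$ reaches $(p,c)$.

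It follows that all pumps $\kappa_q$ of a phase are taken consecutively, starting at its first high configuration with state $q$. Otherwise, lifting would let us move a pump ahead of an ordinary step, contrary to the choice of $\rho$.

\emph{Cutting.} We set aside the following parts of $\rho$:
\begin{itemize}
\item the steps that touch a critical configuration;
\item the last $n$ ordinary steps, or all of them if $N<n$;
\item in each phase and for each $q$, the step that enters the first high configuration with state $q$, and the pumps that follow it.
\end{itemize}
These are polynomially many compact runs. What remains are polynomially many factors of $\rho$. Each lies in one phase, has only ordinary steps, and visits only configurations that $\rho$ reaches at cost at most $N-n$.

After its last high configuration, such a factor consists of one step and a run through low configurations, which Lemma~\ref{lem:desc} handles. The same goes for a factor without high configurations. It remains to treat a factor $\sigma$ that ends in a high configuration.

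Among the states of the high configurations of $\sigma$, choose $q$ with $W:=W_q$ least. By the choice of the cuts, the phase has a high configuration with state $q$ at or before the start of $\sigma$. Every configuration of $\sigma$ can therefore be lifted by $jW$ for all $j\le K$. This has three consequences.

\medskip
(A) \emph{Let $(p,c)$ lie on $\sigma$, and let $\alpha$ be a positive simple cycle at $p$ with $c\ge g(\alpha)$. Then $w(\alpha)$ divides $jW$ for some $1\le j\le n$.}

By~\eqref{eq:nofree}, none of the $n+1$ configurations $(p,c+jW)$ with $0\le j\le n$ is free. Their values lie in at most $n$ classes modulo $w(\alpha)$, so two of them are congruent.

\medskip
(B) \emph{The configurations $(p,c)$ of $\sigma$ give at most $\Lambda$ pairs $(p,c\bmod W)$.}

Group these configurations by their state $p$ and by the state $r$ of the first high configuration at or after them. Let $(p,c_0)$ have the least value in its group, and let $(r,c_1)$ be that high configuration. By Lemma~\ref{lem:cycle}, the transitions between the two form no positive cycle. Erasing cycles therefore only raises values. It leaves a simple path $\pi$ from $p$ to $r$ with $g(\pi)\le c_0$ and $c_0+w(\pi)\ge c_1$.

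Let $(p,c)$ be in the group. Unless $c$ is one of the at most $n$ elements of $F(\pi)$, the configuration $(r,c+w(\pi))$ is reachable at a cost below $N$. It is high and, by~\eqref{eq:nofree}, not free. So $c$ lies in one of $n$ fixed classes modulo $W_r$. Applying (A) to $\kappa_r$ gives $\gcd(W,W_r)\ge W_r/n\ge W/n$. Hence a class modulo $W_r$ meets at most $n$ classes modulo $W$. Each of the at most $n^2$ groups thus contributes at most $n+n^2$ pairs.

\medskip
(C) \emph{No configuration $(p,c)$ of $\sigma$ is followed in $\sigma$ by $(p,c+jW)$ with $1\le j\le K$.}

Otherwise lifting would reach the later configuration at a smaller cost than $\rho$ does.

\medskip
By (A) and Lemma~\ref{lem:cycle}, every simple cycle formed by transitions of $\sigma$ has weight at most $nW$. Choose a height function that each step of $\sigma$ raises by at most $nW$. We check the conditions of Lemma~\ref{lem:desc} for $R=KW$.

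Suppose that the height rises by more than $R$ after some configuration $z$. Starting with $z$, list the configurations at which the height reaches a new maximum. Each exceeds the previous one by at most $nW$. So the list has at least $\Lambda+1$ members, and the first $\Lambda+1$ are at most $KW$ above $z$. By (B), two of them have the same state and congruent values modulo $W$. This contradicts (C), and (i) follows. Condition (ii) holds with $L=\Lambda(2K+1)$ by (B). So $\sigma$ can be replaced by a compact run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
A run passes through at most $n$ strongly connected components, so we may assume that the graph is strongly connected. Reversing a transition $t$ gives a transition with weight $-w(t)$, guard $g(t)+w(t)$ and forbidden set $F(t)+w(t)$. Apply Lemma~\ref{lem:key} to the graph and to its reverse. If either application connects $\src$ and $\trg$, we are done.

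Otherwise there are compact runs from $\src$ to some $(p,c)$ and from some $(p',c')$ to $\trg$ with the following properties. A simple cycle $\alpha$ of weight $a>0$ can be iterated forever from $(p,c)$. A simple cycle $\beta$ of weight $-b<0$ can be iterated backwards forever from $(p',c')$.

Every path $\eta$ can be undone modulo $a$. Indeed, if $\eta'$ leads from its end back to its start, so does $\eta'(\eta\eta')^{a-1}$, whose weight is congruent to $-w(\eta)$. Undo the run from $\src$ to $(p,c)$, follow a run from $\src$ to $\trg$, and undo the run from $(p',c')$ to $\trg$. This gives a path $\pi$ from $p$ to $p'$ with $w(\pi)\equiv c'-c\pmod a$. By Lemma~\ref{lem:regroup} with $L=1$, we may assume that $\pi$ follows a scheme of polynomial size.

Let $e'$ be a large multiple of $a$, and put $e=(c'-c-w(\pi)+e'b)/a$. Then $\alpha^e\pi\beta^{e'}$ is a run from $(p,c)$ to $(p',c')$, because $\pi$ is traversed above all guards and forbidden values.
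\end{proof}

\subsection{From Schemes to Arithmetic}

A \emph{divisibility system} is a conjunction of linear inequalities and of constraints $f\mid g$, where $f$ and $g$ are affine forms with integer coefficients. We require it to contain $f\ge1$ for each \emph{divisor} $f$. Variables range over $\Z$.

\begin{lemma}\label{lem:encode}
Given an upward POCA $\A$ and a state $q_f$, one can guess in polynomial time a divisibility system, with at most $k(\A)$ variables in its divisors, such that $q_f$ is reachable if and only if some guess has a solution.
\end{lemma}

\begin{proof}
Suppose that $q_f$ is reachable under $\gamma$, by a run that repeats no configuration. This run takes each equality test at most once. Under $\gamma$, the other transitions form a guarded graph: the tests ${\ge}\,\tau$ and ${>}\,\tau$ are guards, and ${\ne}\,\tau$ forbids a value. By Theorem~\ref{thm:scheme}, we may assume that the run follows a scheme of polynomial size whose loops contain no equality test. We delete the loops that have weight zero or are not taken.

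We guess this scheme. The system has non-negative variables for the parameters, for the counter values along the paths $\pi_i$, and for those along the first and the last iteration of each loop. Linear constraints state that the counter starts at zero and that all these steps are legal. For each disequality test among them, we guess which strict inequality holds.

The weight of a loop is an affine form in the parameters that occur in updates. We guess its sign $\varepsilon$, let $f$ be $\varepsilon$ times this form, and require $f\ge1$. If the first and the last iteration start at $c$ and $c'$, we require $\varepsilon(c'-c)\ge0$ and $f\mid c'-c$. Non-negativity and lower-bound tests then hold in all iterations. So does a test ${\ne}\,\tau$ whose first and last executions lie on the same side of $\tau$. If they lie on different sides and the first one is at the value $c_1$, the test always succeeds exactly when $f\nmid\tau-c_1$. We express this by $1\le y\le f-1$ and $f\mid\tau-c_1-y$, with a fresh variable $y$.

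The given run provides a solution for the correct guess. Conversely, every solution describes a run to $q_f$.
\end{proof}

If $k(\A)=0$, all divisors are constants and the system is an integer linear program. The matching lower bound holds already with zero tests~\cite{HKOW09}.

\begin{corollary}\label{cor:np}
Reachability in one-counter automata with binary updates and with equality, disequality and lower-bound tests is $\NP$-complete, even if the tests contain parameters.
\end{corollary}

This includes reachability between two configurations, since these can be set up by an initial update and checked by a final equality test.

\section{Dealing with Parameterized Updates}\label{sec:div}

\begin{theorem}\label{thm:small}
Consider a divisibility system of size $s$ in which at most $k$ variables occur in divisors. If it has a solution, then it has one whose entries have $s^{O((k+1)^3)}$ bits.
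\end{theorem}

We make all forms homogeneous by means of a variable $z_0$ with intended value $1$, and we fix a solution $z^*\in\Z^d$ with $z^*_0=1$. Let $V$ be the space of rational linear forms. Let $X\subseteq V$ be spanned by $z_0$ and the variables that occur in divisors, so that $\dim X\le k+1$.

Add the trivial constraint $z_0\mid z_l$ for every variable $z_l$. List the divisibilities as $f_1\mid g_1,\dots,f_m\mid g_m$, with $f_1=z_0$ and $f_1(z^*)\le\dots\le f_m(z^*)$. Let $I$ consist of the forms that the system requires to be non-negative, together with all $f_i$ and all $f_{i+1}-f_i$. We use standard facts on Cramer's rule, polyhedral cones and Hermite normal forms, for which see~\cite{Sch86}.

\subsection{A Normal Form}

Let $\E$ be a finite set of integer forms that vanish at $z^*$. We call its members \emph{equations}. Define
\[
C_0=\{z\in\mathbb R^d : a(z)\ge0 \text{ for } a\in I,\ e(z)=0\text{ for } e\in\E\},
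\qquad C_i=\{z\in C_0: f_i(z)=0\}.
\]
Let $B_i$ be the space of forms that vanish on $C_i$. Then $B_0\subseteq B_1\subseteq\dots\subseteq B_m$, and $B_i$ is spanned by $\E$ and $I\cap B_i$.

For $i\ge1$ we have $f_i\notin B_0$, and $f_i\in B_j$ holds if and only if $B_i\subseteq B_j$. Distinct spaces in the chain therefore have distinct intersections with $X$. The distinct spaces among $B_1,\dots,B_m$ are the \emph{levels}. There are at most $k+1$ of them, and $B_i$ is the level of the index $i$.

\begin{lemma}\label{lem:normal}
There are a set $\E$ and subspaces $M_1,\dots,M_m$ of $V$, all given by forms with coefficients of $s^{O((k+1)^3)}$ bits, such that for all $i,j\ge1$:
\begin{enumerate}
\item[(a)] $M_i\cap B_i=B_0+\Q f_i$;
\item[(b)] if $f_j\in M_i$, then $g_j\in M_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $\E=\emptyset$ and treat the levels from the top down, one per round. Let $\ell$ bound the bit length of all coefficients at the start of a round. Call an object \emph{small} if its entries have $s^{O(1)}\ell$ bits. By Cramer's rule, linear algebra on small data gives small results, and $C_0$ is generated by small integer vectors.

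If $h\in B_i$ is a small form, then $|h(z^*)|/f_i(z^*)$ is bounded by a small integer. Indeed, each generator $v$ of $C_0$ satisfies $f_i(v)\ge1$ or $f_i(v)=h(v)=0$.

\emph{One round.} Let $B$ be the level to be treated. Put $\Theta=2^{s^c\ell}$ for a sufficiently large constant $c$. Choose $D\ge1$ such that, for all $i,j$ and all $1\le\delta\le\Theta$,
\begin{equation}\label{eq:gap}
f_i(z^*)\mid D\delta f_j(z^*)\quad\text{implies}\quad f_i(z^*)\mid Df_j(z^*).
\end{equation}
To find $D$, start with $1$ and multiply by $\delta$ whenever \eqref{eq:gap} fails. Each pair $(i,j)$ causes this at most once, so $D\le\Theta^{m^2}$. Below, bounds on small objects do not depend on $\Theta$ or $D$.

For $i$ of level $B$, let $N_i$ be spanned by the forms $f_j$ and $g_j$ for which $f_i(z^*)\mid Df_j(z^*)$. Choose a basis of $N_i\cap B$ that consists of small integer combinations of these generators. For each basis element $h$, the ratio $c_h=h(z^*)/f_i(z^*)$ lies in $\frac1D\Z$, and its absolute value is bounded by a small integer. We add the equation $D(h-c_hf_i)$ to $\E$. The round thus multiplies $\ell$ by $s^{O(1)}$.

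The new equations lie in $B$. So they change neither $B$ nor the higher levels, while the other spaces $B_j$ can only grow. If $\dim(B_j\cap X)$ has grown for some $j\ge0$, we keep the equations and restart at the top level. Otherwise we go on to the next lower level.

\emph{The number of rounds.} Cones $C_j$ that are equal remain equal. Initially there are at most $k+2$ distinct ones, and for each of them the dimension grows at most $k+1$ times. Hence there are $O((k+1)^2)$ restarts and $O((k+1)^3)$ rounds, which gives the size bound. During the last pass no levels merge. From now on $B_0$ denotes the final space, and we put $M_i=N_i+B_0$, with $N_i$ taken from the last pass.

\emph{Property (a).} The space $B_i$ does not change after it has been treated. Hence $M_i\cap B_i=B_0+(N_i\cap B_i)=B_0+\Q f_i$.

\emph{Property (b).} Let $f_j\in M_i$, and consider the round of the last pass that treats $B=B_i$. Let $B^-$ be the space that precedes $B$ in the chain before this round, and let $B'$ be its value afterwards. Later rounds do not change $B'$. So $B_0\subseteq B'\subseteq B$, and moreover $B'\cap X=B^-\cap X$.

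Since $f_j\in N_i+B$, we can write $f_j=u'+u$, where $u'$ is a small rational combination of the generators of $N_i$ and $u\in B$ is small. Then $u\in M_i\cap B$. By (a), there is $\lambda\in\Q$ with $u-\lambda f_i\in B_0$. Evaluating at $z^*$ gives
\begin{equation}\label{eq:ratio}
\frac{f_j(z^*)}{f_i(z^*)}=\frac{u'(z^*)}{f_i(z^*)}+\lambda .
\end{equation}
The denominator of the first summand divides $D$ times a small integer. We show the same for $\lambda$.

Choose a small integer vector $v$ that is annihilated by $B^-$ and satisfies $f_i(v)\ne0$. As $B'\cap X=B^-\cap X$, some vector $v'$ is annihilated by $B'$ and agrees with $v$ on all forms in $X$. These conditions on $v'$ amount to the following linear system:
\begin{itemize}
\item $x(v')=x(v)$ for the variables $x\in X$;
\item $a(v')=0$ for the old equations $a$ and for $a\in I\cap B'$;
\item $h(v')=c_hf_{i'}(v)$ for each new equation $D(h-c_hf_{i'})$.
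\end{itemize}
Its matrix is small and its right-hand sides lie in $\frac1D\Z$. By Cramer's rule, it has a solution $v'$ whose common denominator divides $D$ times a small integer. Since $\lambda=u(v')/f_i(v)$, the claim about $\lambda$ follows.

By~\eqref{eq:ratio}, we now have $f_i(z^*)\mid D\delta f_j(z^*)$ for a small positive integer $\delta$. Our choice of $c$ ensures $\delta\le\Theta$. So \eqref{eq:gap} applies, and $g_j$ is one of the generators of $N_i$.
\end{proof}

\subsection{From Local to Global Solutions}

Fix the data of Lemma~\ref{lem:normal}. We pass to the lattice of integer vectors annihilated by $B_0$, so that $B_0=0$ from now on. Let $V_1\subset\dots\subset V_r$ be the levels, and put $V_0=0$ and $V_{r+1}=V$. A form in $V_t\setminus V_{t-1}$ has \emph{level $t$}. By (b) and the trivial divisibilities, $M_1=V$. Hence $V_1=\Q z_0$ by (a).

Choose coordinates for the lattice, divided into blocks $1,\dots,r+1$, such that $V_t$ consists of the forms in the first $t$ blocks. Since $z_0(z^*)=1$, we can take the first block to be $z_0$. For $t\ge2$, choose an integer vector $w_t$ in the relative interior of the cone $C_i$ with $B_i=V_{t-1}$. Its first $t-1$ blocks vanish, and $a(w_t)>0$ for all $a\in I$ of level $t$.

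For each index $i$, of level $t$ say, fix a basis of $V$ made of integer forms as follows. Take the coordinates of the first $t$ blocks, then forms $h_1,\dots,h_e$ with $M_i=\Q f_i\oplus\Q h_1\oplus\dots\oplus\Q h_e$, and then further forms $h_{e+1},\dots$. This is possible by (a). Write
\[
f_j=u_{ij}+\sum\nolimits_\nu\beta_\nu h_\nu\qquad\text{with } u_{ij}\in V_t .
\]
Call $(i,j)$ a \emph{conflict} if $f_j\notin M_i$ although $\beta_\nu=0$ for all $\nu>e$. In this case $u_{ij}\notin\Q f_i$, and we let $\bar u_{ij}$ be $u_{ij}$ multiplied by the least common denominator of its coefficients.

A prime is \emph{bad} if it is at most $m$ or divides one of the following:
\begin{itemize}
\item a number $f_i(w_t)$, where $i$ has level $t\ge2$;
\item the determinant of one of the bases;
\item the numerator or denominator of a non-zero coordinate of some $f_j$ or $g_j$ in one of the bases.
\end{itemize}
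All these data, and the product of the bad primes, can be taken to have at most $\ell=s^{O((k+1)^3)}$ bits.

Let $v_p$ denote the $p$-adic valuation. A \emph{local solution} at $p$ is a $p$-integral rational vector $\zeta$ with $z_0(\zeta)=1$ such that $f_i(\zeta)\ne0$ and $v_p(f_i(\zeta))\le v_p(g_i(\zeta))$ for all $i$. Its \emph{modulus} is $p^{\mu+1}$, where $\mu=\max_iv_p(f_i(\zeta))$. The conditions on the valuations are preserved under congruence modulo this number.

\begin{lemma}\label{lem:bad}
Each bad prime has a local solution whose modulus has $s^{O(1)}\ell$ bits.
\end{lemma}

\begin{proof}
The vector $z^*$ is a local solution. Choose one, $\zeta$, that minimizes $\sum_iv_p(f_i(\zeta))$. The least of these valuations is $0$. Let $a<b$ be consecutive ones, and consider the forms $f_i$ and $g_i$ with $v_p(f_i(\zeta))\ge b$. Extend a maximal independent subset of them to a basis of $V$ by coordinate forms, and let $\delta$ be its determinant.

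Define $\zeta'$ by dividing the values of that subset by $p$ and keeping the values of the other basis forms. This divides the values of all forms under consideration by $p$. If $b-a\ge v_p(\delta)+2$, then $\zeta'\equiv\zeta\pmod{p^{a+1}}$, so the remaining divisibilities are preserved too. After division by the unit $z_0(\zeta')$, we would have a local solution with a smaller sum. Hence $p^{b-a}\le p|\delta|$. There are fewer than $m$ such gaps, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:good}
Suppose that $p$ is not bad and that the first $t$ blocks of $z$ have been given integer values, with $z_0=1$.
\begin{enumerate}
\item[(1)] If $p$ divides no $f_i(z)$ of level at most $t$, these values extend to a local solution with modulus $p$.
\item[(2)] Let $i$ have level $t$, with $f_i(z)\ne0$ and $v=v_p(f_i(z))\ge1$. If $p\nmid\bar u_{ij}(z)$ for all conflicts $(i,j)$, these values extend to a local solution with modulus $p^{v+1}$.
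\end{enumerate}
\end{lemma}

\begin{proof}
As $p>m$, any $m$ affine functions over $\mathbb F_p$ that are not identically zero are simultaneously non-zero at some point.

For (1), a divisor $f_j$ of level $t'>t$ is a non-constant function of the remaining blocks modulo $p$, because $p\nmid f_j(w_{t'})$. So all divisors can be made units.

For (2), use the basis chosen for $i$. Determine the remaining blocks of $\zeta$ by $h_\nu(\zeta)=p^vy_\nu$ for $\nu\le e$ and $h_\nu(\zeta)=y_\nu$ for $\nu>e$, with integers $y_\nu$ to be chosen. Then $\zeta$ is $p$-integral.

If $f_j\in M_i$, then $f_j$ is a combination of $f_i,h_1,\dots,h_e$ whose non-zero coefficients are units at $p$. So $f_j(\zeta)/p^v$ is, modulo $p$, an affine function of the $y_\nu$ that is not identically zero. By (b) we also have $g_j\in M_i$, whence $v_p(g_j(\zeta))\ge v$.

If $f_j\notin M_i$, then $f_j(\zeta)\equiv u_{ij}(z)+\sum_{\nu>e}\beta_\nu y_\nu\pmod p$. This function is not identically zero either, since some $\beta_\nu$ is a unit or $(i,j)$ is a conflict.

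Choose the $y_\nu$ so that none of these $m$ functions vanishes. Then $f_j(\zeta)$ has valuation $v$ if $f_j\in M_i$, and valuation $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For a conflict $(i,j)$ in which $i$ has level $t$, necessarily $t\ge2$, put
\[
\varrho_{ij}=f_i(w_t)\,\bar u_{ij}-\bar u_{ij}(w_t)\,f_i .
\]
This is a non-zero form in $V_t$ that vanishes at $w_t$.

We choose the blocks of $z$ one after the other. We also maintain a finite set $P$ of primes, including the bad ones, and a local solution for each of them. After block $t$, the following will hold.
\begin{enumerate}
\item[(I1)] For each $p\in P$, the chosen blocks agree with the local solution modulo its modulus.
\item[(I2)] All non-zero forms in $I$ of level at most $t$ are positive at $z$. All prime factors of the values of divisors of level at most $t$ lie in $P$.
\item[(I3)] No form $\varrho_{ij}$ of level at most $t$ vanishes at $z$.
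\end{enumerate}
For $t=1$, set $z_0=1$ and let $P$ be the set of bad primes, with the local solutions of Lemma~\ref{lem:bad}.

Let $t\ge2$, and let $\Pi$ be the product of the current moduli. By the Chinese remainder theorem, some value of block $t$ satisfies (I1). Adding $\Pi$ times a vector with entries in $\{0,\dots,m^2\}$, we also achieve (I3), since at most $m^2$ hyperplanes have to be avoided. Let $y$ denote the first $t$ blocks so obtained. On these blocks we will take $z=y+\lambda\Pi w_t$ for a suitable $\lambda\in\N$.

For the conflicts $(i,j)$ with $i$ of level $t$, the number $\varrho_{ij}(z)=\varrho_{ij}(y)$ is non-zero and independent of $\lambda$. Let $P'$ be the set of primes outside $P$ that divide one of these numbers. A prime $p\in P'$ exceeds $m$ and does not divide $\Pi f_i(w_t)$ for any $i$ of level $t$. So some residue of $\lambda$ modulo $p$ makes all divisors of level $t$ non-zero modulo $p$. Choose the least $\lambda$ that has these residues, makes all forms in $I$ of level $t$ positive, and preserves (I3). The last condition excludes at most $m^2$ values.

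The primes in $P'$ obtain local solutions from Lemma~\ref{lem:good}(1). Now let $p\notin P\cup P'$ divide some $f_i(z)$ of level $t$. For each conflict $(i,j)$ we have $p\nmid\bar u_{ij}(z)$, as otherwise $p$ would divide $\varrho_{ij}(z)$. So Lemma~\ref{lem:good}(2) applies. Adding all these primes to $P$ restores the invariants.

After block $r+1$, the vector $z$ satisfies all inequalities. By (I1) and (I2), it satisfies each divisibility at every prime factor of its divisor. So it is a solution.

It remains to bound its size. Let $b$ bound the bit length of $\Pi$ and of the chosen blocks. Initially $b\le s^{O(1)}\ell^2$. In one step, $y$, the product of the primes in $P'$, and $\lambda$ have $s^{O(1)}(b+\ell)$ bits. The product of the other new moduli divides the square of the product of the divisors of level $t$. So each of the $r\le k+1$ steps replaces $b$ by $s^{O(1)}(b+\ell)$, and we end with $s^{O((k+1)^3)}$ bits.
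\end{proof}

We can now guess the system of Lemma~\ref{lem:encode} together with a small solution.

\begin{corollary}\label{cor:reach}
Reachability in an upward POCA $\A$ can be decided in nondeterministic time $|\A|^{O((k(\A)+1)^3)}$.
\end{corollary}

\section{From Reachability to Model Checking}\label{sec:mc}

\subsection{Upper Bounds}

The following reduction adapts those of~\cite{DS10} and~\cite[Lemma~4.1]{BQS19}. We include it because we need to control the size, the tests and the updates of the result.

\begin{lemma}\label{lem:product}
From a POCA $\A$ and a flat sentence $\varphi$, one can compute in time polynomial in $|\A|\cdot2^{|\varphi|}$ a POCA $\A'$ with a state $q_f$ such that $\A\models_\exists\varphi$ if and only if $q_f$ is reachable. Moreover, $k(\A')\le k(\A)$, and $\A'$ is upward if $\A$ and $\varphi$ are.
\end{lemma}

\begin{proof}
Rename the registers so that each is bound by exactly one quantifier. Let $\varphi^\circ$ result from replacing each subformula $\frz r\psi$ by $({=}\,r)\wedge\psi$. We claim that a run satisfies $\varphi$ if and only if it satisfies $\varphi^\circ$ under some register assignment.

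The ``if'' part holds because $({=}\,r)\wedge\psi$ implies $\frz r\psi$ and all connectives are monotone. For the converse, one shows by induction that if $\psi$ holds at a position under an assignment, then $\psi^\circ$ holds there after changing only registers bound in $\psi$. In a binary connective, neither argument mentions a register bound in the other. For $\mathsf U$ and $\mathsf R$, the argument that may be needed at several positions contains no quantifier, by flatness.

The usual tableau for $\varphi^\circ$ is a B\"uchi automaton of size $2^{O(|\varphi|)}$ whose transitions are labeled with conjunctions of literals of $\varphi^\circ$. Form its product with $\A$. The registers become parameters, and the register tests become a chain of tests before each step of $\A$. It remains to decide whether the product has a run that visits some accepting state $f$ infinitely often.

If such a run visits some configuration infinitely often, then some reachable configuration $(f,c)$ lies on a cycle. Otherwise the counter tends to infinity. From some point on, the run then passes only tests with $\ne$, $\ge$ or $>$, always above the value compared with. In that part, it leads from some $(f,c)$ to some $(f,c')$ with $c'\ge c$. Conversely, a non-empty run of either kind can be repeated forever.

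Accordingly, $\A'$ has a fresh parameter $y$. In an accepting state $f$, it may test ${=}\,y$ and enter one of two copies of the product, remembering $f$. The first copy is unchanged. In the second, the tests ${\ne}\,\tau$, ${\ge}\,\tau$ and ${>}\,\tau$ all become ${>}\,\tau$, and the other tests are deleted. On returning to $f$ after at least one step, $\A'$ may move to $q_f$ by testing ${=}\,y$ in the first copy or ${\ge}\,y$ in the second.
\end{proof}

\subsection{Lower Bounds}

The required lower bounds are known. The sentence used for $\NEXP$-hardness in~\cite[Lemma~4.8]{BQS19} has only the register test ${=}\,r$, and the automaton has no parameters. So that bound holds in the upward case with $k=0$. The fixed sentence $\F\,\mathit{goal}$ expresses reachability once the target is given a self-loop. Reachability with zero tests is $\NP$-hard for $k=0$~\cite{HKOW09} and $\NEXP$-hard when $k$ is unbounded~\cite{BCP26}.

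Combining these facts with Corollary~\ref{cor:reach} and Lemma~\ref{lem:product}, and noting that $k(\A)\le|\A|$, we obtain the main result.

\begin{theorem}\label{thm:main}
For an upward POCA $\A$ and an upward flat sentence $\varphi$, one can decide whether $\A\models_\exists\varphi$ in nondeterministic time
\[
\bigl(|\A|\cdot2^{|\varphi|}\bigr)^{O((k(\A)+1)^3)} .
\]
The problem is $\NEXP$-complete. If both $\varphi$ and a bound on $k(\A)$ are fixed, it is in $\NP$, and it is $\NP$-complete for $\varphi=\F\,\mathit{goal}$.
\end{theorem}

\section{Upper-Bound Tests}\label{sec:upper}

\subsection{Constant Updates}

\begin{lemma}\label{lem:shrink}
Let $k(\A)=0$. If $q_f$ is reachable, then it is reachable with parameter and counter values whose bit length is polynomial in $|\A|$.
\end{lemma}

\begin{proof}
Let $n=|Q|$, and let $U\ge2$ bound the constants of $\A$. Fix an instantiation and a run to $q_f$. The \emph{marks} are $U$, the parameter values, and one number that exceeds all of these and all values of the run. Consider consecutive marks $d<d'$ with $d\ge U$. We show that if $d'-d$ exceeds a bound of polynomial bit length, all marks from $d'$ on can be lowered by a common positive amount. Repeating this proves the lemma.

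Strictly between $d$ and $d'$, every test has a constant truth value. Let $H$ be the weighted graph formed by the updates and by the tests that are true there. For each strongly connected component of $H$ with a cycle of non-zero weight, take the greatest common divisor of its cycle weights. Let $P\le(nU)^n$ be the product of these numbers.

Suppose that the component of $q$ has a positive cycle, and let $g$ be its divisor. The weights of the closed paths at $q$ of length at most $3n$ have greatest common divisor $g$. There is also a closed path at $q$ whose length and weight $a>0$ are polynomial in $nU$: walk to a positive simple cycle, go around it $2nU$ times, and return. Every multiple of $g$ is congruent modulo $a$ to the weight of a concatenation of fewer than $a$ of the former paths. Hence there is $T_0$, polynomial in $nU$, such that every multiple $\omega\ge T_0$ of $g$ is the weight of a closed path at $q$ of length at most $T_0\omega$. The same holds for negative weights.

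Put $T=n(T_0+P+U)$ and $e=\lfloor(d+d')/2\rfloor$. A \emph{crossing} is a factor of the run that leads from a value at most $e$ to a value at least $e+T$, or conversely, with all intermediate values strictly in between. It is a path of $H$. Every path is a concatenation of at most $n$ closed paths and fewer than $n$ single transitions. So a rising crossing contains a closed path whose weight lies between $T_0+P$ and $T+2U$. Replace it by a closed path as above whose weight is smaller by $P$. Treat falling crossings symmetrically.

The distance of the new crossings from $e$ has polynomial bit length. If $d'-d$ is large enough, they therefore stay strictly between $d$ and $d'-P$. Outside the crossings, the run alternates between parts below $e+T$, which we keep, and parts above $e$, which we lower by $P$. The pieces fit together. Once the marks from $d'$ on are lowered by $P$, every test has the same outcome as before.
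\end{proof}

\begin{theorem}\label{thm:pspace}
For a POCA $\A$ with $k(\A)=0$ and any flat sentence $\varphi$, one can decide whether $\A\models_\exists\varphi$ in space polynomial in $|\A|\cdot2^{|\varphi|}$. For some fixed sentence, the problem is $\PSPACE$-complete.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:product}, and guess the instantiation and, step by step, the run of Lemma~\ref{lem:shrink}. Savitch's theorem removes the nondeterminism.

Reachability with binary updates is $\PSPACE$-hard when the counter is confined to $[0,B]$, with $B$ in binary~\cite{FJ15}. Let the automaton first add $B$, pass through a state labeled $\mathit{top}$, and subtract $B$. Then $\F\,\mathit{goal}\wedge\F(\mathit{top}\wedge\frz r\G({\le}\,r))$ expresses this problem.
\end{proof}

\subsection{One Parameterized Update}

We use the following consequence of~\cite[Theorem~1]{TW26}. Reachability is undecidable for discrete-time automata with two clocks and two parameters $b_1,b_2$, even if every edge tests one clock for equality with a constant or parameter and resets exactly that clock.

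\begin{theorem}\label{thm:undec}
There is a flat sentence $\varphi$ for which $\A\models_\exists\varphi$ is undecidable, even if $\A$ has a single parameter and only zero tests.
\end{theorem}

\begin{proof}
In a timed automaton as above, one clock is zero after each edge. The clock values are thus determined by their difference $d$, first clock minus second. An edge that tests the first clock against $b$ replaces $d$ by $d-b$ and is enabled exactly if the result is at most $0$. An edge that tests the second clock replaces $d$ by $d+b$ and is enabled exactly if the result is at least $0$.

We simulate this by a POCA with one parameter $x$ in updates and four further parameters $o,B,y_1,y_2$ in tests. The counter holds $o+d$, and we test that it is at most $B$ before and after each simulated edge. The sign of $d$ is found by comparison with $o$. To add $b_i$, we execute
\begin{equation}\label{eq:gadget}
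\textbf{while } c<y_i \textbf{ do } c:=c+x+1;\qquad
\textbf{while } c\ge x \textbf{ do } c:=c-x .
\end{equation}
Suppose that $x>B$ and $y_i=e_i(x+1)$, and put $b_i=e_i\bmod x$. From a value $c\le B$, the first loop is executed exactly $e_i$ times. So \eqref{eq:gadget} maps $c$ to $(c+b_i)\bmod x$.

Before the simulation, the automaton checks that $B<x$. It checks that $x+1$ divides $y_i$, by adding $x+1$ repeatedly to $0$. It also checks that \eqref{eq:gadget} maps $B$ to a value at least $B$, which means $B+b_i<x$. Then it sets the counter to $o$. After these checks, \eqref{eq:gadget} adds exactly $b_i$ on $[0,B]$, and the gadget with all transitions reversed subtracts $b_i$. Every run to the target therefore yields an accepting run of the timed automaton. Conversely, given such a run, take $o$ larger than all its values $|d|$, and put $B=2o$, $x=B+b_1+b_2+1$ and $y_i=b_i(x+1)$.

Finally we move the tests into the formula, as in~\cite[Lemma~4.8]{BQS19}. We use a register $r$ for each of the five parameters. For each $r$ in turn, a new initial part raises the counter from zero, passes once through a state labeled $s_r$, and returns to zero. It raises the counter by $x$ for the register of $x$, and by an arbitrary amount for the others. A test ${\bowtie}\,r$ becomes a visit to a new state labeled $t_{r,\bowtie}$. The target is labeled $\mathit{goal}$ and gets a self-loop. The required sentence is
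\[
\F\,\mathit{goal}\;\wedge\;\bigwedge_r\F\Bigl(s_r\wedge\frz r\,\G\bigwedge_{\bowtie}\bigl(\neg t_{r,\bowtie}\vee({\bowtie}\,r)\bigr)\Bigr).\qedhere
\]
\end{proof}

\section{Conclusion}

Without upper-bound tests, parameterized updates do not raise the complexity of flat freeze LTL, and the dependence on the automaton is that of plain reachability. With upper-bound tests, a single parameter in updates already makes the problem undecidable. We have not tried to optimize the exponent $O((k+1)^3)$. It would also be interesting to know how many registers are needed in Theorem~\ref{thm:undec}, where we use five.

\end{document}
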